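\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kt}{k_\mathrm{T}}
\newcommand{\pt}{p_\mathrm{T}}
\newcommand{\pn}{p_\mathrm{n}}
\newcommand{\es}{\varepsilon_\mathrm{s}}
\newcommand{\eb}{\varepsilon_\mathrm{b}}

\begin{document}

\title{Provable Gains from Lund Plane Inputs in Jet Taggers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding Lund plane tokens to a particle transformer has been observed to
improve jet tagging, which suggests that the transformer does not
reconstruct the clustering tree by itself. We prove that in general it
cannot. We construct signal and background ensembles of $N$-particle jets
that one cut on the hardest $\kt$-tree splitting separates perfectly. A
particle transformer of polynomial size stays at chance level on them
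unless it has $\Omega(N/\log N)$ layers, however it is trained and even if
it receives the whole Cambridge--Aachen tree. The same holds with the two
trees exchanged. A tagger that reads both trees is therefore strictly more
powerful than the Particle-Lund tagger PLuM, with an unbounded gain in
background rejection. These bounds use no complexity assumption. For jets
specified with only $O(\log N)$ bits per particle, we show that estimating
the hardest splitting is P-hard, which gives a conditional separation from
particle-only taggers. The ensembles are synthetic and the bounds are
asymptotic. No performance on simulated LHC jets is claimed.
\end{abstract}

\maketitle

\section{Introduction}

The strongest jet taggers at the Large Hadron Collider (LHC) learn from
the jet constituents directly. ParticleNet~\cite{pnet} passes messages
between neighboring particles, and the Particle Transformer
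(ParT)~\cite{part} uses attention biased by pairwise kinematics. A second
family of taggers first clusters the jet and then learns from the
resulting tree~\cite{louppe} or from its Lund plane
coordinates~\cite{lund,lundnet}.

Gouskos and Maier~\cite{plum} combined the two views in PLuM, a ParT that
also receives tokens for the splittings of the $\kt$ tree. At 50\% signal
efficiency, the background rejection rose from 5864 to 6567 for
$\mathrm{H}\to\mathrm{b}\bar{\mathrm{b}}$ and from 13422 to 14388 for top
jets. Cambridge--Aachen (C/A) tokens gave no measurable gain in top
tagging. They took the gains as evidence that transformers do not fully
recover the hierarchy from the particles. Later studies have compared Lund
and particle representations by model stitching~\cite{rai} and probed ParT
by concept erasure~\cite{neeraj}.

All of this evidence concerns particular trained networks. Since the
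tokens are functions of the constituents, they cannot improve the optimal
classifier, and a measured gain might disappear with more data, greater
width or better training. In this work, we ask whether there is a gain
that none of these can remove, and whether PLuM exhausts it.

Specifically, we prove that such a gain exists and is as large as
possible: perfect separation against random guessing. We also prove that
PLuM suffers from the same deficit relative to a tagger with both trees.
To our knowledge, these are the first such separations for jet taggers.

The method of counting oscillations, and of approximating networks by
rational functions, is due to Telgarsky~\cite{tel16,tel17}.
Hsu~\cite{hsu} applied rational approximation to a single attention layer,
and Refs.~\cite{merrill,chiang} simulate transformers by shallow circuits.
The closest work on clustering is by Bateni \emph{et al.}~\cite{bateni}.
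They give fast parallel algorithms for approximate centroid clustering in
low dimensions, and show hardness for the comparator-circuit class CC when
the dimension grows with the number of points. Our contribution is to make
the actual jet algorithms, in two dimensions, run a doubling map and
evaluate arbitrary circuits.

\section{Lund Plane Inputs}

Constituents are massless, and pseudojets are combined by adding
four-momenta. The C/A~\cite{ca} and $\kt$~\cite{kt} algorithms repeatedly
merge the pair with the smallest
\[
d=\Delta R \quad\text{or}\quad
d=\min(p_{\mathrm{T}1},p_{\mathrm{T}2})\,\Delta R ,
\]
respectively, until one pseudojet is left. Here $\Delta R$ is the distance
in rapidity $y$ and azimuth $\phi$, and ties are broken by any fixed rule.
Each merge yields a token $(\log\kt,\log\Delta R,\log z)$. The variable
$z$ is the momentum fraction of the softer branch, and
$\kt=z\,\pt\Delta R$ with $\pt$ that of the parent. We write $\kappa$ for
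the largest $\kt$ in a tree.

Three properties of the clustering are used below.

\begin{itemize}
\item \textbf{Recoil.} A sum of particles with transverse momenta $w_j$ has
\[
e^{2y}=\frac{\sum_j w_je^{y_j}}{\sum_j w_je^{-y_j}},\qquad
\pt e^{i\phi}=\sum_j w_je^{i\phi_j}.
\]
If the particles lie within an angle $\theta$, the sum sits at their
weighted mean up to $O(\theta^3)$, and $\pt=[1+O(\theta^2)]\sum_jw_j$. If
particle 0 absorbs particles of total weight $\rho w_0\ll w_0$ from within
unit angle, its $\pt$ changes by a factor $1+O(\rho)$ and it moves by
\begin{equation}
\begin{split}
\Delta y&=\sum_j\frac{w_j}{w_0}\sinh(y_j-y_0)+O(\rho^2),\\
\Delta\phi&=\sum_j\frac{w_j}{w_0}\sin(\phi_j-\phi_0)+O(\rho^2).
\end{split}
\label{eq:recoil}
\end{equation}

\item \textbf{Mirror test.} The component $\pn=\pt\sin\phi$ is exactly
additive. Within a jet around $\phi=0$, a pseudojet is closer to
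$(y_0,\phi_0)$ than to $(y_0,-\phi_0)$, where $\phi_0>0$, if and only if
its $\pn$ is positive.

\item \textbf{Ordering.} We specify positions by lattice points
$\zeta=u+iv$, written $(u,v)$, and set
\begin{equation}
y+i\phi=a\,(\zeta+\mu\zeta^2),\qquad \mu|\zeta|\ll1 .
\label{eq:map}
\end{equation}
Distances are quoted in units of $a$. A pair with $|\zeta-\zeta'|=5$ is
called a \emph{bond}. If its midpoint is $(\bar u,\bar v)$, its length is
\begin{equation}
5\,|1+\mu(\zeta+\zeta')|=5+10\mu\bar u+O(\mu^2\bar v^2).
\label{eq:clock}
\end{equation}
Bonds are thus ordered by $\bar u$, which we call their \emph{time}. This
extends to the plane the chain of slowly growing spacings in
Ref.~\cite{bateni}.
\end{itemize}

\section{Adding a second tree}

We compare four taggers: ParT, ParT with C/A tokens, PLuM, and a
\emph{two-tree} tagger. The last one embeds the $\kt$ and C/A tokens
separately and appends both sets to the particle sequence. Masking its C/A
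tokens gives back PLuM. The number of tokens may be capped, provided the
hardest splitting of each tree is kept.

By \emph{particle inputs} we mean the four-momenta and the features of
ParT~\cite{part}. These are $\log\pt$ and $\log E$, both absolute and
relative to the jet, the offsets and distance from the jet axis, and the
pair features $\log\Delta R$, $\log\kt$, $\log z$ and $\log m^2$.
Non-kinematic features are held constant.

Our lower bounds hold for a class of networks much larger than ParT. A
\emph{network of depth $D$ and size $M$} has at most $M$ nodes, including
its inputs, arranged in $1\le D\le M$ layers. We take $M\ge N$. Each node
applies one of the following operations to earlier nodes:
\begin{itemize}
\item an affine combination with coefficients of magnitude at most $2^M$,
or a product of two values;
\item the reciprocal or square root of a value that is at least $2^{-M}$;
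\item a ReLU, a GELU, or one component of a softmax.
\end{itemize}
All values must have magnitude at most $2^M$ on the jets considered.

A ParT or PLuM with $L$ blocks has $D=O(L)$. Layer normalization keeps its
values bounded, so $M$ is polynomial in $N$, $L$, the width, and the
\emph{logarithms} of the largest weight and of the inverse normalization
regulator. Exponentially large weights, and hence extremely sharp
decisions, are therefore allowed.

For a network with score $f$, let $\es(\tau)$ and $\eb(\tau)$ be the signal
and background probabilities of $f>\tau$. We resolve thresholds to
$\gamma=2^{-M}$.

\begin{lemma}
\label{lem:rat}
Let every input be a real function of $t\in[-1,1]$ that extends
analytically to $|t|\le2$ with modulus at most $2^M$. Then there is a
rational function $g$ of degree $M^{O(D)}$ with $|f(t)-g(t)|\le\gamma$ on
$[-1,1]$.
\end{lemma}

\begin{proof}
Put $b=6M^2$ and $\eta=2^{-b}$. By Cauchy's estimate, each input is within
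$\eta$ of its Taylor polynomial of degree $M+b$.

Next we approximate each operation to within $\eta$ by a rational function
of degree $M^{O(1)}$, for arguments within $2^{-M-1}$ of their true
values. Affine maps, products and reciprocals are already rational.
Newman~\cite{newman} showed that for $r\ge5$ there is an even rational
function of degree at most $r$ within $3e^{-\sqrt r}$ of $|x|$ on
$[-1,1]$. After rescaling, degree $M^{O(1)}$ gives any accuracy
$2^{-M^{O(1)}}$ on any range $2^{M^{O(1)}}$. This handles the ReLU and
clipping to an interval. It also handles the square root, because an even
rational function is a rational function of $x^2$.

The GELU is $x\Phi(x)$, with $\Phi$ the normal distribution function, and
a softmax component is $1/\sum_je^{x_j-x_i}$. Clipping the arguments of
$\Phi$ and $\exp$ to $[-2b,2b]$ changes either by less than $\eta/2$. For
the GELU this is the Gaussian tail bound. For the softmax, the denominator
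is at least 1, lower clipping changes it by at most $Me^{-2b}$, and upper
clipping acts only when the result is at most $e^{-2b}$. On the clipped
range, Taylor polynomials of degree $M^{O(1)}$ approximate $\Phi$ and
$\exp$ to the required accuracy.

Replace every input and operation by its approximant. On the stated
neighborhoods, each exact operation has Lipschitz constant at most
$2^{3M}$ in the maximum norm. The error after $j$ layers therefore obeys
$e_{j+1}\le2^{3M}e_j+\eta$. By induction
$e_j\le2^{4Mj}\eta\le2^{-M-1}$, so the arguments stay in those
neighborhoods. Each node has at most $M$ arguments, so each layer
multiplies the degree in $t$ by at most $M^{O(1)}$.
\end{proof}

\section{Results}

\begin{theorem}
\label{thm:main}
There is an absolute constant $c$ with the following property. Let $K$ be
sufficiently large and $N=11K+6$. Call either one of the $\kt$ and C/A
algorithms active, and the other passive. There are explicit signal and
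background ensembles of $N$-particle jets, all with the same total
four-momentum, such that:
\begin{enumerate}
\item[(i)] A cut $\kappa>\kappa_0$ on the active tree accepts all signal
and no background.
\item[(ii)] Every network of depth $D$ and size $M$ that reads the
particle inputs and all tokens of the passive tree satisfies, for all
$\tau$,
\begin{equation}
\es(\tau+\gamma)\le\eb(\tau-\gamma)+M^{cD}\,2^{-K}.
\label{eq:roc}
\end{equation}
\end{enumerate}
\end{theorem}

The cut in (i) needs one hidden unit per token followed by pooling, namely
$f=\sum_i\mathrm{ReLU}(\log k_{\mathrm{T},i}-\log\kappa_0)$. Without the
active tokens, any fixed advantage over guessing requires
$D\log M=\Omega(N)$. At polynomial size this means $\Omega(N/\log N)$
blocks. At fixed depth it means a size exponential in $N$.

Table~\ref{tab:rej} lists the consequences. Its last column refers to an
equal mixture of the two tasks. To reach 90\% efficiency there, a
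single-tree tagger must accept at least 80\% of the signal in the task
where its tree is passive. By Eq.~\eqref{eq:roc}, it then accepts
asymptotically at least 40\% of all background. The two-tree tagger
recognizes the task from the $\pt$ of the softest constituent and applies
the appropriate cut.

\begin{table}[t]
\centering
\caption{Background rejection $1/\eb$ at 90\% signal efficiency. Finite
entries are upper bounds as $N\to\infty$, for polynomial size and depth
$o(N/\log N)$, with thresholds resolved as in Eq.~\eqref{eq:roc}. Infinite
entries are attained at constant depth.}
\label{tab:rej}
\begin{tabular}{@{}lccc@{}}
\toprule
 & $\kt$ active & C/A active & Mixture\\
\midrule
ParT & $10/9$ & $10/9$ & $10/9$\\
ParT with C/A tokens & $10/9$ & $\infty$ & $5/2$\\
PLuM & $\infty$ & $10/9$ & $5/2$\\
Two-tree tagger & $\infty$ & $\infty$ & $\infty$\\
\bottomrule
\end{tabular}
\end{table}

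The rest of this section proves the theorem. A number $t$ is stored in the
momentum of one soft particle. The active algorithm carries this particle
through $K$ stages, each of which removes one binary digit of $t$. The
next digit then decides the hardest splitting.

\emph{The jets.} Use Eq.~\eqref{eq:map} with
\[
a=\frac1{100K},\quad \mu=K^{-2},\quad \Lambda=K^4,\quad
\delta=a\Lambda^{-3}.
\]
Stage $k=1,\dots,K$ consists of the eleven particles in
Table~\ref{tab:stage}. The particle $S_k$ is a sink, which collects
momentum removed from the chain. One more sink $S_0$ sits at $(-9,0)$ with
$\pt=\Lambda^{10K+1}$. A final stage $K+1$ contains only $X$, $A$ and $B$,
with $\pt=W$, $2W$ and $4W$. Here $W=\Lambda^{11K+1}$ is also the $\pt$ of
$S_K$. The jet has angular diameter below $1/4$. At the end, all momenta
are rescaled to a fixed jet $\pt$, which does not affect the clustering.

\begin{table}[t]
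\centering
\caption{Stage $k$. Positions are relative to $(19(k-1),0)$, and
$w=\Lambda^{10k-9}$. The upper sign belongs to the $A$ particles.}
\label{tab:stage}
\begin{tabular}{@{}lcc@{}}
\toprule
Particle & Position & $\pt$\\
\midrule
$X$ & $(0,0)$ & $w$\\
$Q$ & $(6,0)$ & $w\Lambda$\\
$A,\ B$ & $(3,\pm4)$ & $w\Lambda^2,\ w\Lambda^3$\\
$A^1,\ B^1$ & $(7,\pm7)$ & $w\Lambda^4,\ w\Lambda^5$\\
$A^2,\ B^2$ & $(12,\pm7)$ & $w\Lambda^6,\ w\Lambda^7$\\
$A^3,\ B^3$ & $(16,\pm4)$ & $w\Lambda^8,\ w\Lambda^9$\\
$S$ & $(11,0)$ & $\Lambda^{10K+1+k}$\\
\bottomrule
\end{tabular}
\end{table}

Two soft particles complete the jet.
\begin{itemize}
\item If $\kt$ is active, add $U$ at $(-5,0)$ with $\pt=3$ and $G$ at
$(-3,5)$ with $\pt=2$. Let $V$ denote $S_0$.
\item If C/A is active, add $U$ at $(-4,0)$ with $\pt=1$ and $V$ at
$(-7,0)$ with $\pt=2$.
\end{itemize}

We now make three small adjustments, in this order.
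\begin{enumerate}
\item[(a)] For $k\ge1$, let $r_k$ be the common distance of $Q_k$ from
$A_k$ and $B_k$. Move $S_k$ along the axis $\phi=0$, by $O(\mu)$, to
distance $r_k-\Lambda^{-2}$ from $Q_k$.
\item[(b)] Move $Q_k$ in azimuth, by $O(\Lambda^{-3})$, so that
$\pn(Q_k)=-2^{1-k}\delta$.
\item[(c)] Let $C_k$ consist of $U$, $G$ if present, $X_k$, and all
particles of earlier stages except the $Q$'s and the sinks. For
$k=1,\dots,K+1$ in turn, move $X_k$ in azimuth so that
\begin{equation}
\pn(C_k)=\delta\sum_{1\le j<k}2^{-j}.
\label{eq:aim}
\end{equation}
The other members of $C_k$ have $|v|\le8$ and a total $\pt$ that is
$O(1/\Lambda)$ times that of $X_k$. This shift is therefore $O(1/\Lambda)$.
\end{enumerate}

This defines the jet at $t=0$. Only $U$ and $V$ depend on $t$. Let $p$ and
$q$ be their momenta at $t=0$, let $m^2=(p+q)^2$, and let $e$ be the unit
spatial vector along $\pn$, so that $e\cdot p=e\cdot q=0$. Set
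\begin{equation}
\begin{split}
p_U(t)&=(1-s)\,p+s\,q+t\,\delta\,e,\\
p_V(t)&=s\,p+(1-s)\,q-t\,\delta\,e,
\end{split}
\label{eq:pair}
\end{equation}
where $s$ is the small root of $s(1-s)m^2=t^2\delta^2$. Both momenta are
massless, their sum is constant, and $\pn(U)=t\delta$. Since
$m^2\ge9a^2\pt q_\mathrm{T}$, we have $s\,q_\mathrm{T}=O(\Lambda^{-6})$.
Both particles thus move by $O(\Lambda^{-3})$, even for complex $|t|\le2$.

Divide $(-1,1)$ into $2^{K+1}$ open intervals of length $2^{-K}$ and label
them alternately background and signal, starting from the left. Each
ensemble takes $t$ uniformly from its own intervals.

\emph{The first merges.} Suppose $\kt$ is active. The smallest $d$ is that
of $GU$, $2\sqrt{29}$, ahead of $2\sqrt{34}$ for $GX_1$ and 12 for $UV$.
The merged pair sits at $(-4.2,2)$. Its nearest neighbor is $X_1$ at
distance $4.65$, ahead of $S_0$ at $5.2$, so it joins $X_1$.

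Suppose C/A is active. Then $V$ joins $S_0$ at distance 2 with negligible
recoil. Next $U$ joins $X_1$ at distance 4, ahead of $S_0$ at 5. In both
cases the pseudojet containing $X_1$ is now $C_1$, with $\pn=t\delta$.

\emph{The order of the later merges.} Apart from the four hardest, the
remaining transverse momenta differ by factors of $\Lambda$. Until two of
those four meet, Eq.~\eqref{eq:recoil} keeps every pseudojet within
$O(K/\Lambda)=O(K^{-3})$ of its hardest member, after which we name it.

The bonds of a stage, with times relative to its origin and with $X'$ the
next $X$, are
\begin{center}
\begin{tabular}{@{}lr@{\qquad}lr@{}}
$XA,\ XB$ & 1.5 & $A^1A^2,\ B^1B^2$ & 9.5\\
$QA,\ QB,\ QS$ & 4.5 & $A^2A^3,\ B^2B^3$ & 14\\
$AA^1,\ BB^1$ & 5 & $A^3X',\ B^3X'$ & 17.5
\end{tabular}
\end{center}
The time of $QS$ is the one set by adjustment (a). By
Table~\ref{tab:stage}, every other pair is at distance at least $6-o(1)$.

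By Eq.~\eqref{eq:clock}, bonds with different times differ in length by
$\Omega(K^{-2})$, which exceeds all recoils. C/A therefore treats the bonds
in time order, and each merge removes the softer end. For the $\kt$
algorithm, $\Lambda$ greatly exceeds the ratio $O(K)$ of any two
distances. The softest pseudojet therefore always joins its nearest
neighbor.

Both rules give the same outcome in a stage. First $X$ joins $A$ or $B$.
Then $Q$ joins the nearest of $A$, $B$ and $S$. Finally $A$ and $B$ travel
along their chains into $X'$, before $X'$ makes its own choice.

\emph{One binary digit.} Let $X_k$ have $\pn=t_k\delta$ when it chooses.
At that moment $A_k$ and $B_k$ are untouched mirror images, and both are
harder than $X_k$. By the mirror test, $X_k$ joins $A_k$ exactly when
$t_k>0$.

If it does, Eq.~\eqref{eq:recoil} moves $A_k$ by
$\Lambda^{-2}[(-3,-4)+o(1)]$. The softer members of the pseudojet $X_k$
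contribute only $O(K\Lambda^{-3})$ to this shift. The unit vector from
$Q_k$ to $A_k$ is $(-3,4)/5+o(1)$, so their distance becomes
\[
r_k-\left[\tfrac75+o(1)\right]\Lambda^{-2}.
\]
This is less than the distance to the sink, and $Q_k$ joins $A_k$.

If instead $X_k$ joins the harder particle $B_k$, the recoil is only
$O(\Lambda^{-3})$. Both $A_k$ and $B_k$ stay at distance
$r_k+O(\Lambda^{-3})$ from $Q_k$, which then joins the sink.

Thus $Q_k$ reaches $X_{k+1}$ exactly when $t_k>0$. Since $\pn$ is
additive, adjustment (b) and Eq.~\eqref{eq:aim} give the exact recursion
\begin{equation}
t_1=t,\qquad t_{k+1}=t_k-2^{-k}\operatorname{sgn}t_k .
\end{equation}
By induction, $t_k$ is $t$ minus the midpoint of the interval containing
$t$ when $(-1,1)$ is cut into $2^{k-1}$ equal parts. Hence $t_{K+1}>0$ for
signal and $t_{K+1}<0$ for background.

\emph{The hardest splitting.} After stage $K$, C/A proceeds directly to
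the bonds of stage $K+1$. The $\kt$ algorithm first merges
$S_0\to S_1\to\dots\to S_K$, since the nearest remaining neighbor of each
sink is the next one. In neither case is $X_{K+1}$ disturbed.

Relative to the last origin, the hard pseudojets are $S=(-8,0)$,
$X=(0,0)$, $A=(3,4)$ and $B=(3,-4)$, with weights $1,1,2,4$. We quote $d$
for the $\kt$ algorithm, and $\kt$ itself, in units of $Wa$ and up to
$o(1)$. Both algorithms next apply the mirror test to $X$.
\begin{itemize}
\item For signal, $XA$ forms at $(2,8/3)$ with weight 3. C/A merges it
with $B$, giving $\kt=\sqrt{409}>20$. The $\kt$ algorithm first adds $S$
to it, at $d=10.35$ against $11.70$ for $SB$. The result has weight 4 at
$(-1/2,2)$ and merges with $B$ at $\kt=2\sqrt{193}>27$.
\item For background, $XB$ forms at $(12/5,-16/5)$ with weight 5. C/A
merges it with $A$, giving $\kt=2\sqrt{52.2}<14.5$. The $\kt$ algorithm
first adds $S$ to it, at $d=10.88$ against $11.70$ for $SA$. The result
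sits at $(2/3,-8/3)$ and merges with $A$ at $\kt=2\sqrt{449}/3<14.2$.
\end{itemize}
The other merges between hard pseudojets have $\kt<11$. Every remaining
merge has a branch with $\pt=O(W/\Lambda)$, and so has $\kt=o(1)$. The cut
$\kappa_0=17\,Wa$ proves (i).

\emph{The lower bound.} The passive algorithm merges $U$ and $V$ first. If
it is C/A, their distance is 4 and all others are at least $5-o(1)$. If it
is $\kt$, their $d$ is 3 and all others are at least $4-o(1)$. By
Eq.~\eqref{eq:pair}, everything after this merge is independent of $t$.
The passive tokens are therefore constant, except for the one describing
$UV$.

The jet axis is also constant, so the only varying inputs are features of
$U$, of $V$, and of pairs containing one of them. For complex $|t|\le2$,
these two particles move by $o(1)$, and their $\pt$ and $E$ change by
factors $1+o(1)$. They remain at distance at least $2-o(1)$ from all other
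particles and from the jet axis. No argument of a logarithm or square root
vanishes, and the softer member of each pair stays the same. The inputs
are thus analytic and of modulus $O(N\log N)$, and Lemma~\ref{lem:rat}
applies.

Let $g$ be the resulting rational function. The set $I=\{t:g(t)>\tau\}$ is
a union of at most $\deg g+1$ intervals. It contains $\{f>\tau+\gamma\}$
and is contained in $\{f>\tau-\gamma\}$. On any single interval, the
signal and background probabilities differ by at most $2^{-K}$. Summing
over the intervals of $I$ gives Eq.~\eqref{eq:roc} and proves (ii).\qed

\section{Finite resolution and additional checks}

The jets above have an exponentially large range of momenta and are tuned
with matching precision. Under a standard complexity conjecture, the
separation from particle-only taggers needs neither feature. The
conjecture, $\mathrm{P}\not\subseteq\mathrm{NC/poly}$, says that some
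polynomial-time problem has no Boolean circuits of polynomial size and
polylogarithmic depth.

\begin{theorem}
\label{thm:p}
From an $n$-bit description of a Boolean circuit and its input, one can
construct in logarithmic space a jet with the following properties. It has
$n^{O(1)}$ constituents, each specified by $O(\log n)$ bits, and all but
four have equal $\pt$. For both algorithms, $\kappa>1.15\,\kappa_0$ if the
circuit outputs 1 and $\kappa<0.87\,\kappa_0$ otherwise, where $\kappa_0$
depends only on $n$. Estimating $\kappa$ to 10\% is therefore P-hard.

If $\mathrm{P}\not\subseteq\mathrm{NC/poly}$, then for every fixed $j$ and
infinitely many $n$ there are ensembles of these jets that the cut
$\kappa>\kappa_0$ separates perfectly, while every network on particle
inputs with $D\le(\log n)^j$ and $M\le n^j$ has
$\es(\tau+\gamma)\le\eb(\tau-\gamma)+n^{-j}$ for all $\tau$.
\end{theorem}

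\begin{proof}
We place particles of unit $\pt$ on the integer lattice and direct bonds
from left to right. There are three components.
\begin{itemize}
\item A \emph{wire} is a path with steps $(5,0)$, $(4,\pm3)$ or
$(3,\pm4)$, in which no two slanted steps are consecutive.
\item At a \emph{junction}, two wires arrive horizontally at $(-3,\pm4)$
and are both bonded to $(0,0)$. One wire leaves that point horizontally.
\item At a \emph{fork}, a wire arrives horizontally at $(0,0)$, steps to
$(3,4)$ and continues horizontally. A second wire starts at the
\emph{apex} $(5,-1)$, steps to $(9,-4)$ and continues horizontally.
\end{itemize}
The arms diverge away from these gates, and distinct wires are otherwise
kept more than 10 apart.

Consider single particles, bonded pairs at their midpoints, and the triple
$\{(0,0),(3,4),(5,-1)\}$ of a fork at its centroid $(8/3,1)$. Two disjoint
objects from this list have squared distance at least $25.25$, with two
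exceptions. These are the bonds, at 25, and the fork midpoint $(1.5,2)$
with its apex, at $21.25$.

To check this, note that within a wire the horizontal separation is at
least $5.5$. Between the arms of a junction, the vertical separation is at
least 6. The apex has squared distances $26$, $29$ and $25.25$ from
$(0,0)$, $(3,4)$ and $(5.5,4)$, and larger ones from the remaining objects
of the first wire. The other objects of the second wire have $u\ge7$ and
$v\le-2.5$, while those of the first have $u\le1.5$ or $v\ge4$. Objects
disjoint from the triple have $u\le-5$ or $u\ge8$.

Let $\ell=n^{O(1)}$ be a large bound on the extent of the layout and the
number of particles. Apply Eq.~\eqref{eq:map} with $\mu=\ell^{-3}$ and
$a=\ell^{-4}$. Pseudojets then lie at their weighted means up to
$O(\ell^{-5})\ll\mu$. C/A treats the bonds in time order and merges a bond
exactly when both ends are still single. When the central bond of a fork
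merges, it absorbs the apex immediately. No other merge occurs while a
bond is available. Each of these merges involves a particle of unit $\pt$,
and no pseudojet is softer, so the $\kt$ algorithm does the same.

Call a particle \emph{free} if it is still single just before the time of
its outgoing bond. Give it the value 1 if it is free and $u+v$ is even, or
if it is not free and $u+v$ is odd. Otherwise give it the value 0. Each
wire step reverses both freeness and parity, so wires preserve the value.
A junction on an even site is free exactly when neither predecessor is
free, so it computes AND. A fork on an even site sends its value along the
first wire and the negated value along the second. Ending the first wire
gives NOT, and negating the second gives a copy. An input is set by
starting its wire on an even or an odd site.

Crossings are removed as in the planar circuit value
problem~\cite{goldschlager}, by computing $x\oplus x'$ between two adjacent
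wires and adding it modulo 2 to each. Each XOR is a planar arrangement of
four NAND gates. Place one gate in each of a sequence of wide columns,
with the wires on well-separated horizontal tracks. The slanted steps
realize any height difference, and up--down detours fix the horizontal
offset modulo 5. This layout has polynomial size and can be generated in
logarithmic space.

To read the output, add the four hard particles $S$, $X$, $A$ and $B$ at
the positions used above, now with $W=\ell^6$. Give $X$ the azimuth
$-2a/W$. Lead the negated output along $v=7$ to $(-7,7)$ and then to
$(-3,4)$, which is bonded to $X$. This last site is odd, so it joins $X$
exactly when the output is 1. Doing so changes $\pn(X)$ from about $-2a$
to about $+2a$. All other distances between light and hard objects are at
least 6, and light particles move the hard ones by only $O(\ell^{-4})$.

C/A applies the mirror test to $X$ next. The $\kt$ algorithm first absorbs
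all remaining light pseudojets. If the last wire is long enough, they all
lie in the convex region $u\le-5$, $|v|\le\frac12-u$, and so do their
weighted means. Every point of this region is closer to $S$ than to $X$,
$A$ or $B$, by a fixed margin. They therefore all end up in $S$, and the
mirror test is unaffected. The values of $\kappa$ found in the previous
section now apply, with $\kappa_0=17\,Wa$. Circuit evaluation is
P-complete~\cite{ladner}, which proves the first part.

For the second part, we use that iterated sums, iterated products and
quotients of numbers with polynomially many bits have circuits of
polynomial size and logarithmic depth~\cite{hesse}. Truncated series then
give the input features, and the approximants in Lemma~\ref{lem:rat} give
the network operations. Each allowed network and threshold therefore yield
a Boolean circuit $h$ on the $n$-bit instances, of polynomial size and
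polylogarithmic depth, with $h=1$ when $f>\tau+\gamma$ and $h=0$ when
$f\le\tau-\gamma$.

We finish with the minimax argument used for hard-core
distributions~\cite{impagliazzo}. Suppose that for all large $n$, every
pair of ensembles admits such an $h$ whose signal and background
acceptances differ by more than $n^{-j}$. There are finitely many circuits
of the given size. By the minimax theorem, some mixture of them accepts
each signal instance with probability at least $n^{-j}$ higher than each
background instance. By Hoeffding's inequality and a union bound, some
sample of $O(n^{2j+1})$ circuits reproduces all these probabilities to
within $n^{-j}/3$. Comparing its vote count with a fixed threshold solves
circuit evaluation in NC/poly, contrary to the conjecture.
\end{proof}

The following checks show how the conclusions depend on the setup:
\begin{itemize}
\item The depth bound is tight for our ensembles up to the logarithm. With
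$T(x)=2|x|-1$, the $(K+2)$-fold iterate of $T$ at $x=t/2+2^{-K-2}$ changes
sign exactly at the multiples of $2^{-K}$. Since $t=\pn(U)/\delta$, a ReLU
network of depth $O(N)$ recovers the label.
\item The 48-token cap of PLuM is harmless, because only one token is
used. In the $\kt$ tree this token is both the hardest splitting and the
first declustering.
\item Equation~\eqref{eq:roc} survives the addition of any input that
satisfies Lemma~\ref{lem:rat}. Examples are Minkowski products of
constituents and the edges of the passive tree.
\item Without the four hard particles, the proof of Theorem~\ref{thm:p}
shows that deciding whether two given points merge with each other in
exact centroid-linkage clustering is P-complete in the plane. This
strengthens the CC-hardness in growing dimension of Ref.~\cite{bateni}.
\end{itemize}

\section{Summary}

We asked whether the benefit of Lund plane inputs can survive unlimited
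data and perfect training, and proved that it can. On explicit ensembles,
one $\kt$ token takes a tagger from chance level to perfect separation,
and a polynomial-size particle transformer needs nearly linear depth in
the multiplicity to make up for it. Neither tree can replace the other, so
a two-tree tagger improves on PLuM in the same strong sense in which PLuM
improves on ParT. Under a standard conjecture, the advantage over
particle-only taggers persists at logarithmic input precision.

These are statements about what the architectures can represent. Our jets
are not drawn from QCD, and the bounds are not numerically restrictive at
LHC multiplicities. They do not identify the cause of the gains measured
in Ref.~\cite{plum}, and we report no new benchmark score. Whether the
second tree also raises the rejection for physical top and Higgs jets
remains to be measured.

\end{document}
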